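\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{table}{section}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Counting Flipturns Exactly}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
To \emph{flipturn} a pocket of a simple polygon is to give it a
half-turn about the midpoint of its lid.  In 1973, Joss and Shannon
conjectured that $n^2/4$ flipturns are enough to make any simple
$n$-gon convex.  We prove this conjecture and determine the exact
worst case for every $n\ge 3$.  No simple $n$-gon admits more than
$\floor{(n-1)^2/4}-1$ successive flipturns, however the pockets are
chosen and under each of the three usual conventions for degenerate
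pockets.  The earlier upper bounds were $n^2-4n+1$ or $n(n-3)/2$,
depending on the convention.  We also construct an $n$-gon that has
only one convexifying flipturn sequence, whose length is exactly
$\floor{(n-1)^2/4}-1$.  Thus, in the worst case, choosing pockets
well saves nothing; the earlier lower bound for well-chosen flipturns
was $(n-1)^2/8$.  Finally, we show that a nonconvex $n$-gon with $s$
edge slopes admits at most $(n-2)(s-1)-3$ successive flipturns.
\end{abstract}

\section{Introduction}

Simulations of ring polymers often sample simple polygons by applying
random moves that turn one simple polygon into another.  A standard way
to show that such moves connect the configuration space is to bring
every polygon to a convex form, and it is then natural to ask how many
moves this takes.

This paper answers that question for the \emph{flipturn}.  A
\emph{pocket} of a simple polygon is a chain of its edges that meets
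the boundary of the convex hull in its two endpoints and nowhere else.
The segment between those endpoints is the pocket's \emph{lid}.  A
flipturn replaces a pocket by its image under a half-turn about the
midpoint of the lid.  If we regard the polygon as a cyclic list of edge
vectors, this simply reverses a sublist.  The result is again simple,
and repeated flipturns eventually sort the list by direction, at which
point the polygon is convex.

\subsection{Previous and Related Results}

Flipturns go back to unpublished work of Joss and Shannon from 1973,
reported by Gr\"unbaum~\cite{G}.  They showed that every flipturn
sequence on a simple $n$-gon ends within $(n-1)!$ steps, and they
conjectured that $n^2/4$ steps suffice.  Gr\"unbaum and Zaks~\cite{GZ}
extended finite convexification to polygons with crossings.

The first polynomial bound is due to Ahn et al.~\cite{Ahn}.  Using a
potential called the \emph{total discrete angle}, they proved a bound of
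$n(n-3)/2$ for \emph{modified} flipturns, which differ from the original
ones in certain collinear situations.  Aichholzer et al.~\cite{Aich}
treated the original, or \emph{standard}, flipturns, along with a third
variant called \emph{extended} flipturns.  By also counting
\emph{brackets}, the edges whose endpoints are both convex or both
reflex, they obtained the bound $n^2-4n+1$ in general, the bound
$ns-\floor{(n+5s)/2}-1$ for polygons with $s$ edge slopes, and the bound
$n-5$ for orthogonal polygons.  They too expected the general answer to
be near $n^2/4$.

In the other direction, Biedl~\cite{B} constructed one family of
polygons on which a poor choice of pockets leads to $(n-2)^2/4$
flipturns, and another that needs $(n-1)^2/8$ flipturns however the
pockets are chosen.  To our knowledge, none of these bounds has since
been improved.

\subsection{New Results}

Our main result is that for every $n\ge3$, the worst-case lengths of the
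longest and of the shortest convexifying flipturn sequence of a simple
$n$-gon are both exactly
\[
	f(n) = \left\lfloor \frac{(n-1)^2}{4} \right\rfloor - 1 .
\]
This holds for all three types of flipturn, with no assumption of
general position.  Table~\ref{results} compares it with earlier work.

\begin{table}[htb]
\centering\small
\begin{tabular}{cc|cc|c}
Sequence & Flipturn type & Earlier lower bound & Earlier upper bound
	& Exact value\\ \hline
longest & standard, extended & $(n-2)^2/4$ \cite{B}
	& $n^2-4n+1$ \cite{Aich} & $f(n)$\\
longest & modified & $(n-2)^2/4$ \cite{B}
	& $n(n-3)/2$ \cite{Ahn} & $f(n)$\\
shortest & standard, extended & $(n-1)^2/8$ \cite{B}
	& $n^2-4n+1$ \cite{Aich} & $f(n)$\\
shortest & modified & $(n-1)^2/8$ \cite{B}
	& $n(n-3)/2$ \cite{Ahn} & $f(n)$
\end{tabular}
\caption{Worst-case lengths of convexifying flipturn sequences for
simple $n$-gons.}
\label{results}
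\end{table}

In Section~\ref{degen}, we count how often the boundary of a polygon
turns through a given direction, and we show that these counts detect
the progress made by every flipturn, degenerate or not.

In Section~\ref{upper}, we add up $n$ of these counts to form a
potential, and we prove the upper bound.  When no two edges have the
same direction, this potential is the total discrete angle of Ahn et
al., in the directed form used by Aichholzer et
al.~\cite[Section~4]{Aich}.  The new ingredients are the treatment of
repeated directions and a sharp estimate for the potential.  Earlier
estimates bound the contribution of each vertex separately; ours pairs
up directions that split the edges in half.

Section~\ref{lower} gives the matching construction, a polygon that has
exactly one pocket at every step until it is convex.  Finally,
Section~\ref{slopes} improves the bound for polygons with few slopes.

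\section{Living with Degeneracy}
\label{degen}

All our polygons are simple and oriented counterclockwise.  The initial
polygon has $n$ edges, and consecutive edges are not collinear.  A
flipturn may bring two edges with the same direction together.  We do
not merge them, so every polygon in a flipturn sequence has the same $n$
edge vectors.

The three types of flipturn differ when a convex hull edge contains more
than two vertices of the polygon.  A \emph{standard} flipturn reverses a
pocket as defined above.  An \emph{extended} flipturn reverses the
entire chain between two consecutive corners of the hull, provided that
this chain is not straight.  A \emph{modified} flipturn reverses a
pocket together with the next edge if that edge lies on the line of the
lid, and the pocket alone otherwise.

Our upper bounds apply to an operation that includes all three.  Choose
vertices $a$ and $b$ on a common hull edge, with $a$ before $b$ in
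counterclockwise order along that edge, such that the chain from $a$ to
$b$ is not the segment $ab$.  Then reverse the order of the edges in
this chain.  From now on, \emph{flipturn} means any such operation.
Because a simple polygon visits the points it shares with the boundary
of its hull in cyclic order, the chain meets the line $ab$ only within
the segment $ab$, and the rest of the polygon meets that segment only at
$a$ and $b$.  The new polygon is therefore simple.  It is also
counterclockwise, since a hull corner farthest from the line $ab$
remains a hull corner with the same two edges.

We regard directions as points on the circle $\mathbb{R}/2\pi\mathbb{Z}$.
The two edges at a vertex never have opposite directions, so their
directions are joined by a unique closed arc of length less than $\pi$,
which we call the \emph{arc} of the vertex.  The signed lengths of these
arcs are the turning angles of the polygon, and they sum to $2\pi$.

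Fix a direction $\psi$.  A \emph{tilt} at $\psi$ assigns to each edge of
direction $\psi$ one of the directions $\psi-\delta$ and $\psi+\delta$,
where $\delta>0$ is sufficiently small.  This changes only the list of
directions; the polygon does not move.  Given a tilt, a vertex
\emph{crosses} $\psi$ if its arc, computed from the tilted directions,
contains $\psi$.  The \emph{crossing number} $\chi_P(\psi)$ is the
minimum, over all tilts at $\psi$, of the number of vertices of $P$ that
cross $\psi$.  If no edge has direction $\psi$, there is nothing to
tilt.  Since the total turn is still $2\pi$ after tilting, we always
have $\chi_P(\psi)\ge1$.

\begin{lemma}
\label{drop}
Suppose a flipturn transforms $P$ into $P'$.  Then
$\chi_{P'}(\psi)\le\chi_P(\psi)$ for every direction~$\psi$.  Moreover,
at least one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] There is a nonempty open arc, bounded by two edge
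directions, such that $\chi_{P'}(\psi)\le\chi_P(\psi)-2$ for every
$\psi$ in the arc.
\item[\textup{(b)}] There is a direction $\psi$, shared by at least two
edges, such that $\chi_{P'}(\psi)\le\chi_P(\psi)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the reversed chain run from $a$ to $b$.  Choose coordinates so that
$a$ and $b$ lie on the $x$-axis, the vector $b-a$ has direction $0$, and
$P$ lies in the closed upper halfplane.  Represent directions by numbers
in $(-\pi,\pi]$.  For a vertex $v$ on the $x$-axis, let $v^-$ and $v^+$
be the directions of the edges entering and leaving $v$.  The interior
angle at $v$ lies in the upper halfplane, and it sweeps counterclockwise
from the outgoing edge to the reversal of the incoming edge.  Hence
\begin{equation}
\label{local}
	-\pi < v^- \le 0 \le v^+ < \pi
	\qquad\text{and}\qquad v^+-v^-<\pi .
\end{equation}

The flipturn replaces the two pairs of adjacent edges with directions
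$\{a^-,a^+\}$ and $\{b^-,b^+\}$ by pairs with directions $\{a^-,b^-\}$
and $\{a^+,b^+\}$.  All other adjacent pairs remain adjacent.  By
\eqref{local}, the arc of each of these four pairs is the ordinary real
interval between its two members.

Fix $\psi$ and a tilt at $\psi$, and use the same tilt for $P$ and $P'$.
Write $[x,y]_\psi=1$ if the directions $x$ and $y$, once tilted, lie on
opposite sides of the real number $\psi$, and $[x,y]_\psi=0$ otherwise.
The flipturn reduces the number of vertices crossing $\psi$ by
\[
	\Delta = [a^-,a^+]_\psi + [b^-,b^+]_\psi
		- [a^-,b^-]_\psi - [a^+,b^+]_\psi .
\]
If $\psi<0$, then $a^+$ and $b^+$ are both above $\psi$.  The last term
vanishes, and if the third term is nonzero, so is one of the first two.
Thus $\Delta\ge0$.  The case $\psi>0$ is symmetric.  Taking a tilt that
is optimal for $P$, we get $\chi_{P'}(\psi)\le\chi_P(\psi)$ whenever
$\psi\ne0$.

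Now let $\psi=0$, and again start with a tilt that is optimal for $P$.
Let $R_a$ be the maximal chain of edges of direction $0$ that contains
$a$; it may consist of the vertex $a$ alone.  By \eqref{local}, the edge
before $R_a$ has negative direction and the edge after $R_a$ has
positive direction, so under any tilt some vertex of $R_a$ crosses $0$.
Change the tilt so that the edges of $R_a$ before $a$ are tilted down
and those after $a$ are tilted up.  Now $a$ is the only vertex of $R_a$
that crosses $0$, and no vertex outside $R_a$ is affected, so the tilt
is still optimal.  Do the same for the corresponding chain $R_b$, which
is disjoint from $R_a$ because the chain from $a$ to $b$ is not
straight.  Under the resulting tilt, $a^-$ and $b^-$ are negative and
$a^+$ and $b^+$ are positive, so $\Delta=2$.  It follows that
$\chi_{P'}(0)\le\chi_P(0)-2$.

Finally, consider the untilted directions $\mu=\max\{a^-,b^-\}$ and
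$\nu=\min\{a^+,b^+\}$, which satisfy $\mu\le0\le\nu$.  If $\mu<\nu$,
then $\Delta=2$ for every $\psi\in(\mu,\nu)$ and every tilt, which gives
(a).  Otherwise $\mu=\nu=0$.  The four edges incident to $a$ and $b$ are
distinct, since the reversed chain is not straight and \eqref{local}
excludes an edge from $b$ to $a$.  So at least two edges have direction
$0$, which gives (b).
\end{proof}

\section{Arbitrary Flipturn Sequences}
\label{upper}

\subsection{One Test per Edge}

Number the edges of $P$ by direction, breaking ties arbitrarily, so that
their directions are
$\alpha_1\le\alpha_2\le\dots\le\alpha_n<\alpha_1+2\pi$.  Extend this
list to all integer indices by setting $\alpha_{k+n}=\alpha_k+2\pi$;
indices that agree modulo $n$ name the same edge.  Define the \emph{test
directions} $\psi_k$ and the \emph{potential} $\Phi(P)$ by
\[
	\psi_k=\frac{\alpha_k+\alpha_{k+1}}{2}
	\qquad\text{and}\qquad
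	\Phi(P)=\sum_{k=1}^n \chi_P(\psi_k).
\]
The test directions need not be distinct.  They depend only on the
multiset of edge directions, so they stay fixed throughout a flipturn
sequence.

\begin{lemma}
\label{potential}
Every flipturn sequence starting from $P$ has length at most
$(\Phi(P)-n)/2$.
\end{lemma}

\begin{proof}
Every nonempty open arc bounded by edge directions contains a test
direction, and every direction shared by two edges is itself a test
direction.  By Lemma~\ref{drop}, each flipturn therefore lowers the
potential by at least $2$.  Since crossing numbers are positive, the
potential never falls below $n$.
\end{proof}

\subsection{Splitting the Edges in Half}

To estimate $\Phi(P)$, perturb the numbers $\alpha_k$ slightly to obtain
a strictly increasing sequence $\beta_k$, with
$\beta_{k+n}=\beta_k+2\pi$, in which no two terms differ by exactly
$\pi$.  As before, only the list of directions changes.  In this
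subsection, the arcs of vertices are computed from the perturbed
directions; their signed lengths still sum to $2\pi$.

Call the open arc $(\beta_k,\beta_{k+1})$ \emph{gap $k$}, and let $c_k$
be the number of vertices whose arcs cover it.  If
$\alpha_k<\alpha_{k+1}$, then $c_k=\chi_P(\psi_k)$.  If
$\alpha_k=\alpha_{k+1}$, then $c_k$ counts the vertices that cross
$\psi_k$ under one particular tilt, in which the tied edges with index
at most $k$ go down and the others go up.  Thus,
\begin{equation}
\label{perturb}
	\Phi(P)\le c_1+c_2+\dots+c_n .
\end{equation}

A \emph{block} is a set of edges with consecutive indices
$k+1,\dots,l$, where $k<l<k+n$.  It is bounded by gaps $k$ and $l$, and
it is \emph{narrow} if $\beta_l-\beta_{k+1}<\pi$.  The complement of a
block is a block bounded by the same gaps, and at least one of the two
is narrow.

\begin{lemma}
\label{pair}
Suppose gaps $k$ and $l$ bound a narrow block $A$ with complement $B$.
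Then $c_k+c_l\le2|B|$.  The inequality is strict if some vertex has both
of its edges in $B$ and its arc covers neither gap.
\end{lemma}

\begin{proof}
If both edges at a vertex belong to $A$, its arc covers neither gap,
because $A$ is narrow.  If exactly one belongs to $B$, its arc covers
exactly one of the two gaps.  If both belong to $B$, its arc covers at
most two.  So each vertex contributes to $c_k+c_l$ at most the number of
its edges in $B$, and these numbers sum to $2|B|$.
\end{proof}

The next lemma is the heart of the upper bound.

\begin{lemma}
\label{half}
For every simple $n$-gon $P$, we have $\Phi(P)<n^2/2$.
\end{lemma}

\begin{proof}
By \eqref{perturb}, it is enough to show that $D=c_1+\dots+c_n$ is less
than $n^2/2$.

\medskip\noindent\textsl{Case 1: $n=2h+1$ is odd.}
Consider the $n$ blocks $A_k=\{k+1,\dots,k+h+1\}$.  If $A_k$ is narrow,
Lemma~\ref{pair} gives $c_k+c_{k+h+1}\le n-1$.  Otherwise its complement
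is narrow, and $c_k+c_{k+h+1}\le n+1$.  At least one of $A_k$ and
$A_{k+h+1}$ is narrow, because
\[
	(\beta_{k+h+1}-\beta_{k+1})+(\beta_{k+n+1}-\beta_{k+h+2})<2\pi .
\]
The shift $k\mapsto k+h+1$ thus maps the non-narrow blocks injectively
to narrow ones, so at most $h$ of the $n$ blocks are not narrow.
Summing over $k$, we obtain
\[
	2D\le h(n+1)+(h+1)(n-1)=n^2-1 .
\]

\noindent\textsl{Case 2: $n=2h$ is even.}
Gaps $k$ and $k+h$ bound two blocks of size $h$, one of which is narrow.
So $c_k+c_{k+h}\le n$ for all $k$, and $D\le n^2/2$.  Suppose for a
contradiction that $D=n^2/2$.  Then $c_k+c_{k+h}=n$ for all $k$.

Call an integer $w$ \emph{low} if $\beta_{w+h}-\beta_w<\pi$ and
\emph{high} otherwise.  Exactly one of $w$ and $w+h$ is low.  A
\emph{run} is a maximal set of consecutive low integers; every run is
finite.  Let $\rho(w)$ denote the run containing $w$ if $w$ is low, and
the run containing $w-h$ if $w$ is high.

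Suppose the arc of some vertex is $[\beta_u,\beta_v]$, where $u<v$ and
$\beta_v-\beta_u<\pi$.  We claim that every integer $w$ between $u$ and
$v-h$, inclusive, is low.  If $u\le v-h$, this holds because
$\beta_{w+h}-\beta_w\le\beta_v-\beta_u$.  If $v-h<u$, then
$w\le u<v\le w+h$ and $v-u<h$.  Hence one of the blocks
$\{w,\dots,w+h-1\}$ and $\{w+1,\dots,w+h\}$ contains all of
$u,\dots,v$; call it $B$.  Our vertex has both edges in $B$, and its arc
covers neither of the gaps bounding $B$.  If $w$ were high, then $w+h$
would be low, and the complement of $B$, which lies within
$\{w+h,\dots,w+n\}$, would be narrow.  Lemma~\ref{pair} would then give
$c_k+c_{k+h}<n$ for some $k$.  This proves the claim.

In particular, $u$ and $v-h$ belong to the same run and $v$ is high, so
$\rho(u)=\rho(v)$.  Now walk once around $P$, naming the successive
edges by integers $u_0,u_1,\dots,u_n$ such that
$|\beta_{u_{i+1}}-\beta_{u_i}|<\pi$ for each $i$.  We have just shown
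that $\rho(u_0)=\rho(u_1)=\dots=\rho(u_n)$.  But the total turn is
$2\pi$, so $u_n=u_0+n$, and $\rho(u_n)$ is the translate of $\rho(u_0)$
by $n$.  This is impossible for a finite run.
\end{proof}

\begin{theorem}
\label{main}
Every flipturn sequence on a simple $n$-gon has length at most
$\floor{(n-1)^2/4}-1$.  The sequence may mix standard, extended, and
modified flipturns.
\end{theorem}

\begin{proof}
By Lemmas~\ref{potential} and~\ref{half}, the length is strictly less
than $n(n-2)/4$.  For even $n$, this quantity is the integer
$\floor{(n-1)^2/4}$.  For odd $n$, it is $1/4$ less than the integer
$(n-1)^2/4$.
\end{proof}

Since every nonconvex polygon has a pocket, the conjecture of Joss and
Shannon follows, even when the pockets are chosen by an adversary.

\section{Sometimes There Is No Choice}
\label{lower}

We now build a polygon on which $f(n)$ flipturns are forced.  It looks
like a convex polygon with a tiny cluster of edges at one vertex.  The
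cluster travels along the lower hull, passing one edge per flipturn.  At
the end of the lower hull, it sheds its two outermost edges, and what
remains travels back the other way, along a hull that is now two edges
longer.

\subsection{Arches and Clusters}

In this section, a \emph{chain} is a sequence of edge vectors with
positive $x$-coordinates, and juxtaposition denotes concatenation.  The
\emph{chord} of a chain is the segment joining its endpoints.  An
\emph{arch} is a chain of at least two edges whose interior vertices all
lie strictly above its chord, and a \emph{bowl} is one whose interior
vertices all lie strictly below.  Reversing the order of the edges turns
an arch into a bowl.  A bowl and its chord together bound a simple
polygon.

\begin{lemma}
\label{forced}
Let $AXB$ be a bowl, where $X$ is an arch and one of $A$ and $B$ may be
empty.  Suppose that replacing $X$ by its chord gives a chain with
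strictly increasing slopes.  Then the polygon bounded by $AXB$ and its
chord admits exactly one flipturn.  This flipturn reverses $X$, is at
once standard, extended, and modified, and turns $AXB$ into another
bowl.
\end{lemma}

\begin{proof}
The edges of the convex hull are the edges of $A$, the chord of $X$, the
edges of $B$, and the chord of $AXB$.  All but the chord of $X$ are
edges of the polygon, and the line through the chord of $X$ contains no
vertices other than the endpoints of $X$.  So the only flipturn of any
type reverses $X$.  It puts the interior vertices of $X$ strictly below
the chord of $X$, and hence strictly below the chord of $AXB$.
\end{proof}

Fix $n\ge3$, let $k=\floor{(n-1)/2}$, and let $\eps>0$ be sufficiently
small.  The constants in our $O(\cdot)$ notation depend only on $n$.  We
use $n-1$ edge vectors, divided into \emph{levels}.  Level $0$ contains
$(1,0)$, and also $(1,1)$ if $n$ is even.  For $1\le j<k$, level $j$
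contains the two vectors
\[
	p_j=\eps^j\bigl(1,\;(-1)^{j-1}\,2j\bigr)
	\qquad\text{and}\qquad
	q_j=\eps^j\bigl(1,\;(-1)^{j-1}(2j+1)\bigr).
\]
Level $k$ contains only $p_k$, given by the same formula.

For $1\le j\le k$, let $K_j$ be the chain formed by all edges of level
less than $j$, in order of increasing slope.  Its slopes are distinct
integers of absolute value at most $2j-1$.  Its number of edges, which
we denote by $t_j$, is $2j-1$ if $n$ is odd and $2j$ if $n$ is even.

The only \emph{$k$-cluster} is the single edge $p_k$.  For $1\le j<k$, a
\emph{$j$-cluster} is a chain of the form $p_jC'q_j$ or $q_jC'p_j$,
where $C'$ is a $(j+1)$-cluster.  Such a cluster is \emph{ready} if its
first edge has greater slope than its last edge.  The reversal of a
$j$-cluster is again a $j$-cluster, and when $j<k$, exactly one of the
two is ready.

\begin{lemma}
\label{arch}
Let $C$ be a $j$-cluster.
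\begin{enumerate}
\item[\textup{(a)}] Let $e$ be an edge of $K_j$ with slope $\sigma$.
Then the chain $Ce$ (for odd $j$) or $eC$ (for even $j$) is an arch
whose chord has slope $\sigma+O(\eps)$.
\item[\textup{(b)}] If $j<k$ and $C$ is ready, then $C$ is an arch whose
chord has slope $(-1)^{j-1}(2j+\frac12)+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reflection in a vertical line reverses the order of a chain, negates its
slopes, and takes arches to arches, so it is enough to give the argument
for odd $j$.  In each part, let $\lambda$ be the slope of the chord in
question.  Put the first vertex of $C$ at the origin, and define the
\emph{height} of a point $(x,y)$ to be $y-\lambda x$.  We must show that
all interior vertices have positive height.

(a) The edge $e$ has width at least $\eps^{j-1}$, while $C$ has total
length $O(\eps^j)$.  So $\lambda=\sigma+O(\eps)$, and in particular
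$|\lambda|\le2j-\frac12$.  Each edge of level $j$ has slope at least
$2j$, and therefore raises the height by at least $\eps^j/2$.  Every
other edge of $C$ changes the height by $O(\eps^{j+1})$.  Since $C$
begins with an edge of level $j$, all of its vertices after the first
have positive height.

(b) Here $C=q_jC'p_j$, where $C'$ has total length $O(\eps^{j+1})$, so
$\lambda=2j+\frac12+O(\eps)$.  Every interior vertex of $C$ lies within
$O(\eps^{j+1})$ of the end of $q_j$, and so has height
$\eps^j/2+O(\eps^{j+1})>0$.
\end{proof}

\subsection{The Only Sequence}

\begin{theorem}
\label{tight}
For every $n\ge3$, there is a simple $n$-gon with exactly one
convexifying flipturn sequence.  This sequence is the same for standard,
extended, and modified flipturns, and its length is
$\floor{(n-1)^2/4}-1$.
\end{theorem}

\begin{proof}
Let $N_j=t_1+\dots+t_j-1$.  Build nested clusters $C_k,\dots,C_1$ from
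the inside out, ordering the outer edges of each $j$-cluster $C_j$ with
$j<k$ so that $C_j$ is ready if and only if $N_j$ is even.  In other
words, $C_j$ is ready after it has been reversed $N_j$ times.  We keep
the name $C_j$ for this cluster as it is moved and reversed.

The initial chain is $K_1$ with $C_1$ inserted just after its first
edge.  If $n$ is odd, this chain is $(1,0)\,C_1$, which is the reversal
of an arch by Lemma~\ref{arch}(a).  If $n$ is even, it is
$(1,0)\,C_1\,(1,1)$; placing its first vertex at the origin, we see that
its interior vertices lie within $O(\eps)$ of the point $(1,0)$ and its
last vertex within $O(\eps)$ of the point $(2,1)$.  In both cases the
chain is a bowl.  Adding its chord gives our $n$-gon.

We divide the flipturn sequence into $k$ phases, and show by induction
that the following holds at the start of phase $j$.
\begin{quote}
The chain is a bowl, obtained from $K_j$ by inserting $C_j$ just after
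the first edge if $j$ is odd, or just before the last edge if $j$ is
even.  Exactly $t_1+\dots+t_{j-1}$ flipturns have been performed.  Each
was the only one available, and each reversed a chain containing all of
$C_j$.
\end{quote}
This is true for $j=1$.  We describe phase $j$ for odd $j$; the even
phases are mirror images.

Suppose the current chain is $A\,C_j\,e\,B$, where $A\,e\,B=K_j$.  By
Lemma~\ref{arch}(a), $C_je$ is an arch whose chord has slope within
$O(\eps)$ of the slope of $e$.  The slopes of $K_j$ are increasing
integers, so Lemma~\ref{forced} applies.  The only available flipturn
reverses $C_j$ and moves it past $e$.  After $t_j-1$ such flipturns, the
chain is $K_jC_j$, and $N_j$ flipturns have been performed in all.

If $j=k$, the chain is now $K_kp_k$.  Its slopes increase, so the
polygon is convex.  If $j<k$, then $C_j$ has been reversed exactly $N_j$
times, so it is ready, and the chain is $K_j\,q_j\,C_{j+1}\,p_j$.  By
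Lemma~\ref{arch}(b), $C_j$ is an arch whose chord has greater slope than
every edge of $K_j$.  Lemma~\ref{forced} applies again, and the only
available flipturn reverses $C_j$, producing $K_j\,p_j\,C_{j+1}\,q_j$.
This ends the phase, after $t_j$ flipturns.  Since $K_{j+1}=K_jp_jq_j$,
the inductive statement holds for $j+1$.

The whole sequence has length $N_k$.  If $n=2k+1$, this is $k^2-1$, and
if $n=2k+2$, it is $k(k+1)-1$.  Both expressions equal
$\floor{(n-1)^2/4}-1$.
\end{proof}

For example, when $n=6$, the slopes along the chain evolve as follows.
The unique pocket is underlined at each step.
\begin{align*}
(0,\underline{2,-4,3,1}) &\to (0,1,\underline{3,-4,2})
	\to (0,1,\underline{2,-4},3)\\
	&\to (0,\underline{1,-4},2,3)
	\to (\underline{0,-4},1,2,3) \to (-4,0,1,2,3).
\end{align*}

The construction relies on finitely many strict inequalities, so it
survives any sufficiently small perturbation of the vertices.
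Theorems~\ref{main} and~\ref{tight} together give our main result.

\begin{corollary}
For every $n\ge3$ and each of the three types of flipturn, the maximum
over all simple $n$-gons of the length of the shortest convexifying
sequence is $\floor{(n-1)^2/4}-1$.  The same is true of the longest
sequence.
\end{corollary}

\section{Polygons with Few Slopes}
\label{slopes}

When there are few edge slopes, a smaller set of test directions
suffices.  Combining Lemma~\ref{drop} with the bracket count of
Aichholzer et al.~\cite{Aich} gives the following bound.

\begin{theorem}
\label{few}
Every flipturn sequence on a nonconvex simple $n$-gon with $s$ distinct
edge slopes has length at most $(n-2)(s-1)-3$.
\end{theorem}

\begin{proof}
Call the $2s$ directions parallel to edges \emph{principal}, and call
the $2s$ directions midway between consecutive principal directions
\emph{bisectors}.  Let $\Psi$ be the sum of the crossing numbers of
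these $4s$ directions.  We always have $\Psi\ge4s$, and by
Lemma~\ref{drop}, each flipturn lowers $\Psi$ by at least $2$.

In the initial polygon, the arc of each vertex joins two distinct
principal directions and is shorter than $\pi$.  Its interior therefore
contains at most $s-1$ bisectors and at most $s-2$ principal directions.
These account for at most $n(2s-3)$ crossings.  Any other crossing
occurs when a vertex crosses the direction of one of its own edges.  At
each principal direction, tilt every edge with that direction toward the
direction of the preceding edge.  Then the first vertex of an edge does
not cross that edge's direction, and the second vertex does so only if
the edge is a bracket.  A nonconvex polygon has both convex and reflex
vertices, so it has at most $n-2$ brackets.  Thus, initially
$\Psi\le n(2s-3)+n-2=2n(s-1)-2$, and the number of flipturns is at most
$n(s-1)-1-2s=(n-2)(s-1)-3$.
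\end{proof}

For standard and extended flipturns, this lowers the bound
$ns-\floor{(n+5s)/2}-1$ of \cite{Aich} by $\ceil{(n-s)/2}$, and at $s=2$
it recovers their separate bound $n-5$ for orthogonal polygons.

We do not know whether Theorem~\ref{few} is asymptotically tight for any
fixed $s$.  In particular, the gaps left in \cite{Aich} for orthogonal
polygons remain open.  What is the exact worst case when both $n$ and
$s$ are prescribed, and does the freedom to choose pockets help there?

\end{document}
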